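\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\phi}{\varphi}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Increasing spectrum and the Cauchy transform]{Operators with increasing spectrum and the Cauchy transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operator on $L^2(X,\mu)$ has increasing spectrum if the spectrum of its compression to $L^2(E)$ increases with the set $E$. Marcoux, Mastnak and Radjavi asked whether such an operator must have a non-trivial invariant subspace of the form $L^2(E)$. We show that the answer is negative: the planar Cauchy transform is a compact counterexample whose singular values are $O(n^{-1/2})$. In the other direction, we prove that every operator with increasing spectrum whose singular values are $o(n^{-1/2})$ is triangularized by subspaces of this form. This follows from a structure theorem, according to which operators of Cauchy type are the only obstruction in the Schatten class $\cS_3$.
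\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $T$ be a square complex matrix which becomes triangular after a permutation of the basis. The eigenvalues of each principal submatrix are then its diagonal entries, so enlarging a principal submatrix can only enlarge its spectrum. Marcoux, Mastnak and Radjavi \cite{MMR} proved that this property characterizes such matrices. We are interested here in the infinite-dimensional version of their theorem.

Let $(X,\mu)$ be a $\sigma$-finite measure space such that the complex Hilbert space $L^2(X)=L^2(X,\mu)$ is separable. A \emph{standard subspace} is a subspace of the form $L^2(E)$ with $E\subset X$ measurable. We write $P_E$ for the projection onto it and $T_E=P_ET|_{L^2(E)}$ for the corresponding compression of a bounded operator $T$. The operator $T$ has \emph{increasing spectrum} (relative to standard compressions) if
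\[
\sigma(T_E)\subset\sigma(T_F)\quad\text{whenever}\quad E\subset F.
\]
We call $T$ \emph{indecomposable} if its only invariant standard subspaces are $\{0\}$ and $L^2(X)$. At the other extreme, $T$ has a \emph{standard triangularization} if some chain of invariant standard subspaces is maximal as a chain of closed subspaces.

It was asked in \cite{MMR} whether an operator with increasing spectrum, on a space of dimension greater than one, must have a non-trivial invariant standard subspace. The answer was shown there to be positive when the measure is discrete, and also when the operator has finite rank. Drnov\v{s}ek \cite{Drn} later strengthened the finite rank result and studied the question for trace class kernel operators. A related positive result is de Pagter's theorem \cite{deP}, which shows that a compact quasinilpotent operator preserving non-negative functions has such a subspace. To our knowledge, the question has remained open even for Hilbert--Schmidt operators.

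We answer it in the negative, and we find the order of decay of the singular values at which the answer changes. Both results come from the same class of operators. Given $a,b\in L^2(X)$, let $a\otimes b$ be the operator $f\mapsto a\int bf\,d\mu$. We identify bounded functions with their multiplication operators. A bounded operator $A$ on $L^2(X)\neq\{0\}$ will be called a \emph{Cauchy operator} if there are $z\in L^\infty(X)$ and $a,b\in L^2(X)$, with $ab\neq0$ almost everywhere, such that
\begin{equation}\label{E:cauchy}
zA-Az=a\otimes b.
\end{equation}
Informally, $A$ has the kernel $a(x)b(y)/(z(x)-z(y))$.

Here is the plan of the paper, together with the main statements. Section \ref{S:prelim} fixes notation and records the background we need. In Section \ref{S:cauchy} we examine Cauchy operators and obtain the counterexample (Corollary \ref{C:example}). The singular values of a compact operator $T$ are denoted by $s_1(T)\geq s_2(T)\geq\cdots$, and the Schatten classes by $\cS_p$.

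\begin{theorem}\label{T:main1}
Let $Q\subset\bC$ be the unit square with area measure $\mu$, and let
\[
(Cf)(x)=\int_Q\frac{f(y)}{x-y}\,d\mu(y),\quad f\in L^2(Q).
\]
Then $C$ has increasing spectrum and is indecomposable. Moreover, $C$ is compact with $s_n(C)=O(n^{-1/2})$, so that $C\in\cS_p$ for every $p>2$.
\end{theorem}

The operator $C$ is of course classical, and the asymptotics of its singular values are known \cite{Dos}. The quasinilpotence of its compressions is a form of the Liouville theorem for generalized analytic functions \cite{Vek}.

Most of the work goes into showing that this example is unavoidable. In Section \ref{S:resolvent} we study the holomorphic function $\phi\mapsto(I-T\phi)^{-1}T$ on $L^\infty(X)$. An operator in $\cS_3$ need not be an integral operator, but in Section \ref{S:kernel} we use this function to show that a counterexample in $\cS_3$ has square integrable kernels on many rectangles. In Section \ref{S:main} these kernels lead to the following characterization (Theorem \ref{T:structure}).

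\begin{theorem}\label{T:main2}
Let $T\in\cS_3$ have increasing spectrum. Then $T$ has a standard triangularization if and only if none of the compressions $T_D$ is a Cauchy operator.
\end{theorem}

As a consequence, the order of decay in Theorem \ref{T:main1} cannot be improved (Corollary \ref{C:threshold}).

\begin{theorem}\label{T:main3}
Let $T$ be a compact operator with increasing spectrum such that $s_n(T)=o(n^{-1/2})$. Then $T$ has a standard triangularization. In particular, this holds for every Hilbert--Schmidt operator with increasing spectrum.
\end{theorem}

Thus the question of Marcoux, Mastnak and Radjavi has a positive answer in $\cS_p$ precisely when $p\leq2$.

\section{Preliminaries}\label{S:prelim}

\subsection{Conventions and standard facts}\label{SS:facts}

Replacing $\mu$ by an equivalent measure amounts to conjugating by a unitary operator of multiplication, and this preserves all the notions above. We therefore assume that $\mu$ is a probability measure. All sets are measurable and are identified when they differ by a null set, and $\supp f=\{f\neq0\}$. We use the \emph{bilinear} pairing
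\[
(f,g)=\int fg\,d\mu,
\]
and we denote by $T^t$ the transpose of $T$ with respect to it. The subspace $L^2(E)$ is invariant for $T$ if and only if $L^2(X\setminus E)$ is invariant for $T^t$. Hence $T^t$ is indecomposable whenever $T$ is. We also recall that $T_E$ and $TP_E$ have the same non-zero spectrum.

From the theory of Schatten classes \cite{Sim} we need H\"older's inequality, Lidskii's theorem that the trace of a trace class operator is the sum of its eigenvalues, and Ky Fan's inequality. The latter implies that for compact $T$ and disjoint sets $D_1,\ldots,D_n$ we have
\begin{equation}\label{E:kyfan}
\sum_{j=1}^n\|T_{D_j}\|\leq\sum_{j=1}^ns_j(T).
\end{equation}

If $f$ is an $L^2(X)$-valued holomorphic function on a plane domain, then its values have jointly measurable representatives such that $s\mapsto f(s)(x)$ is holomorphic for almost every $x$. This follows by summing Taylor series pointwise on countably many discs.

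Finally, we state the finite-dimensional theorem mentioned in the introduction.

\begin{theorem}[\cite{MMR}]\label{T:MMR}
A finite matrix with increasing spectrum is triangular after a permutation of the basis. In particular, each of its principal minors is the product of the corresponding diagonal entries.
\end{theorem}

\subsection{Schur multipliers}\label{SS:schur}

A \emph{rectangle} is a set $E\times F$ where $E,F\subset X$ are non-null. Let $\cM(E,F)$ consist of the functions on $E\times F$ of the form
\[
m(x,y)=\sum_if_i(x)g_i(y),
\]
where $f=(f_i):E\to\ell^2$ and $g=(g_i):F\to\ell^2$ are bounded and measurable. Functions that agree almost everywhere are identified. This is a unital Banach algebra under pointwise operations, the norm being the infimum of $\|f\|_\infty\|g\|_\infty$ over all representations.

For a bounded operator $S:L^2(F)\to L^2(E)$ we put $m\cdot S=\sum_if_iSg_i$, where the series converges weakly. If $\chi\in L^\infty(E)$ and $\psi\in L^\infty(F)$, then
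\begin{equation}\label{E:schur}
(\chi,(m\cdot S)\psi)=\tr(SR),
\end{equation}
where $R=\sum_i(\psi g_i)\otimes(\chi f_i)$ is the trace class operator with kernel
\[
R(y,x)=\psi(y)m(x,y)\chi(x).
\]
Thus $m\cdot S$ depends only on the function $m$, and the bounded operators from $L^2(F)$ to $L^2(E)$ form a module over $\cM(E,F)$.

We say that $S$ \emph{has kernel} $h\in L^1(E\times F)$ if
\[
(\chi,S\psi)=\iint\chi(x)h(x,y)\psi(y)\,d\mu(x)\,d\mu(y)
\]
for all bounded $\chi$ and $\psi$. Such a kernel is unique, and $S$ is Hilbert--Schmidt if $h\in L^2$. By dominated convergence, if $S$ has kernel $h$ then $m\cdot S$ has kernel $mh$.

The next lemma is a form of the pseudo-continuity of trace class kernels studied by Erdos, Katavolos and Shulman \cite{EKS}.

\begin{lemma}\label{L:shrink}
Let $E\times F$ be a rectangle.
\begin{enumerate}
\item[\rm(1)] Given countably many trace class operators on $L^2(X)$, there is a rectangle $E'\times F'\subset E\times F$ on which all their kernels belong to $\cM(E',F')$.
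\item[\rm(2)] Given a non-zero $m\in\cM(E,F)$, there is a rectangle $E'\times F'\subset E\times F$ such that the restriction of $m$ is invertible in $\cM(E',F')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The kernel of the $k$th operator is $\sum_if_i(x)g_i(y)$, where $f$ and $g$ are square integrable $\ell^2$-valued functions. They are bounded outside a set of measure at most $2^{-k-1}\min\{\mu(E),\mu(F)\}$. Remove these sets, for $k\geq1$, from $E$ and $F$.

(2) Almost every value of $f$ lies in its essential range, and likewise for $g$. Since $m\neq0$, there are vectors $\xi$ and $\eta$ in these essential ranges with $c=\sum_i\xi_i\eta_i\neq0$. Put $E'=\{\|f-\xi\|<\varepsilon\}$ and $F'=\{\|g-\eta\|<\varepsilon\}$. These sets are non-null, and the norm of $m-c$ in $\cM(E',F')$ is at most $\varepsilon(\|g\|_\infty+\|\xi\|)$. This is less than $|c|$ for small $\varepsilon$.
\end{proof}

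\section{Cauchy operators}\label{S:cauchy}

We begin with an observation on commutators of rank one. The argument is the familiar one behind Laffey's triangularization theorem \cite{Laf}, as given by Choi, Laurie and Radjavi \cite{CLR}.

\begin{lemma}\label{L:rankone}
Let $K$ be a compact operator, and let $Z$ be a bounded operator such that neither $Z$ nor $Z^*$ has an eigenvalue. If $ZK-KZ$ has rank at most one, then $K$ is quasinilpotent.
\end{lemma}
\begin{proof}
Suppose that $\lambda\neq0$ belongs to $\sigma(K)$. Put $B=K-\lambda I$ and $R=ZB-BZ$. The spaces $\ker B$ and $\ker B^*$ are non-zero and finite-dimensional.

If $R$ vanishes on $\ker B$, then $\ker B$ is invariant for $Z$, so $Z$ has an eigenvalue. Otherwise there is $f\in\ker B$ with $0\neq Rf=-BZf$. Since $R$ has rank one, this gives $\ran R\subset\ran B$. The equality $ZB=BZ+R$ then shows that $\ran B$ is invariant for $Z$. Hence $\ker B^*$ is invariant for $Z^*$, so $Z^*$ has an eigenvalue. Both cases contradict the assumption.
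\end{proof}

\begin{theorem}\label{T:cauchy}
Let $A$ be a compact Cauchy operator on $L^2(X)$. Then the following statements hold.
\begin{enumerate}
\item[\rm(1)] The measure $\mu$ has no atoms and $A$ is indecomposable.
\item[\rm(2)] The operator $A\phi$ is quasinilpotent for every $\phi\in L^\infty(X)$, and $A$ has increasing spectrum.
\item[\rm(3)] There is $c>0$ such that $\sum_{j=1}^ns_j(A)\geq c\sqrt n$ for every $n\geq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $z,a,b$ be as in \eqref{E:cauchy}. If $z$ is constant on a set $E$, then $(a\otimes b)_E=0$, so $E$ is null. Consequently $\mu$ has no atoms, and neither $z$ nor $\bar z$ has an eigenvalue.

(1) If $L^2(E)$ is invariant for $A$, then \eqref{E:cauchy} yields $P_{X\setminus E}(a\otimes b)P_E=0$. Thus $E$ or its complement is null.

(2) We have $z(A\phi)-(A\phi)z=a\otimes(b\phi)$, so Lemma \ref{L:rankone} applies. Taking $\phi=1_E$, we find that $\sigma(A_E)=\{0\}$ for every non-null $E$.

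(3) Let $k\geq1$. The essential range of $z$ lies in a square of side $2\|z\|_\infty$, which we divide into $k^2$ equal squares. Taking preimages gives a partition $D_1,\ldots,D_{k^2}$ of $X$ and scalars $z_j$ such that $|z-z_j|\leq2\|z\|_\infty/k$ on $D_j$. Since
\[
(z-z_j)A_{D_j}-A_{D_j}(z-z_j)=(a\otimes b)_{D_j},
\]
we obtain
\[
\int_{D_j}|ab|\,d\mu\leq\|(a\otimes b)_{D_j}\|\leq\frac{4\|z\|_\infty}{k}\|A_{D_j}\|.
\]
Summing over $j$ and using \eqref{E:kyfan}, we get
\[
\sum_{j=1}^{k^2}s_j(A)\geq\frac{k}{4\|z\|_\infty}\int_X|ab|\,d\mu.
\]
It remains to take $k=\lfloor\sqrt n\rfloor$.
\end{proof}

We can now prove Theorem \ref{T:main1}.

\begin{corollary}\label{C:example}
The Cauchy transform $C$ on $L^2(Q)$ is compact with $s_n(C)=O(n^{-1/2})$. It is indecomposable and has increasing spectrum.
\end{corollary}
\begin{proof}
Let $\rho$ be a smooth function on $\bC$ which equals $1$ for $|x|\leq2$ and vanishes for $|x|\geq3$. View $\kappa(x)=\rho(x)/x$ as an integrable function on the torus $\mathbb{R}^2/(10\mathbb{Z})^2$. Then $C$ is the compression to $L^2(Q)$ of convolution by $\kappa$. The distribution
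\[
\bar\partial\kappa=\pi\delta_0+(\bar\partial\rho)/x
\]
is a finite measure, so the Fourier coefficients of $\kappa$ are $O(1/(1+|k|))$ for $k\in\mathbb{Z}^2$. A disc of radius $r\geq1$ contains $O(r^2)$ lattice points. Hence the convolution operator is compact with singular values $O(n^{-1/2})$, and so is $C$.

If $z$ is the coordinate function, then $zC-Cz=1\otimes1$. The remaining assertions follow from Theorem \ref{T:cauchy}.
\end{proof}

\section{Weighted resolvents of indecomposable operators}\label{S:resolvent}

Let $T$ be a bounded operator on $L^2(X)$. For each $\phi\in L^\infty(X)$ such that $I-T\phi$ is invertible, we put
\[
G(\phi)=(I-T\phi)^{-1}T=T(I-\phi T)^{-1}.
\]
In particular, $G$ is defined and holomorphic on
\[
\cB=\{\phi\in L^\infty(X):\|\phi\|_\infty\|T\|<1\}.
\]
Its homogeneous Taylor terms at the origin are
\[
G_n(\phi)=(T\phi)^nT,\quad n\geq0.
\]
The function associated in the same way with $T^t$ is $G(\phi)^t$. Whenever the terms are defined, we have
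\begin{align}
I-T(\phi+\psi)&=(I-T\phi)(I-G(\phi)\psi),\label{E:factor}\\
G(\phi+\psi)-G(\phi)&=G(\phi)\psi G(\phi+\psi).\label{E:resolvent}
\end{align}
Thus the derivative of $G$ at $\phi$ in the direction $\psi$ is $G(\phi)\psi G(\phi)$.

Our first lemma detects indecomposability by means of $G$. The idea is to choose $\phi$ so that the support of $G(\phi)u$ is as large as possible, which forces that support to be invariant.

\begin{lemma}\label{L:support}
Let $T$ be indecomposable and let $u\in L^2(X)$ satisfy $Tu\neq0$. Then $G(\phi)u\neq0$ almost everywhere for all $\phi$ in a dense $G_\delta$ subset of $\cB$.
\end{lemma}
\begin{proof}
Write $E_\phi=\supp G(\phi)u$. Given $\phi_0,\phi_1\in\cB$, put $\phi_s=(1-s)\phi_0+s\phi_1$. The function $s\mapsto G(\phi_s)u$ is holomorphic on a convex neighbourhood of $[0,1]$. For almost every $x\in E_{\phi_0}\cup E_{\phi_1}$, the scalar function $s\mapsto(G(\phi_s)u)(x)$ is holomorphic and not identically zero. By Fubini's theorem,
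\begin{equation}\label{E:union}
E_{\phi_0}\cup E_{\phi_1}\subset E_{\phi_s}\quad\text{for almost every }s\in[0,1].
\end{equation}

The function $\phi\mapsto\mu(E_\phi)$ is lower semicontinuous on $\cB$. Let $M$ be its supremum. Each set $\{\phi:\mu(E_\phi)>M-1/n\}$ is open, and it is dense by \eqref{E:union}. By Baire's theorem, the supremum is attained on a dense $G_\delta$ set $\cB_0$. Using \eqref{E:union} again, we see that $E_\phi$ is the same set $E$ for all $\phi\in\cB_0$, and that $E_\phi\subset E$ for all $\phi\in\cB$.

Since $G(\phi)u\in L^2(E)$ throughout $\cB$, differentiation gives
\[
G(\phi)\psi G(\phi)u\in L^2(E),\quad\psi\in L^\infty(X).
\]
If $\phi\in\cB_0$, the vectors $\psi G(\phi)u$ are dense in $L^2(E)$, so $L^2(E)$ is invariant for $G(\phi)$. Letting $\phi\to0$ within $\cB_0$ shows that it is invariant for $T$. It contains $Tu\neq0$, and therefore $E=X$.
\end{proof}

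Next, we pass from compressions to general weights. Let $X_c$ denote the non-atomic part of $X$. We treat atoms as points.

\begin{lemma}\label{L:weights}
Let $T\in\cS_3$ have increasing spectrum, and let $S$ be a finite, possibly empty, set of atoms. Then for every $\phi\in L^\infty(X_c)$ the operators $T(1_S+\phi)$ and $T_S$ have the same non-zero spectrum.
\end{lemma}
\begin{proof}
For $k\geq3$, consider the polynomial
\[
p_k(\phi)=\tr\big((T(1_S+\phi))^k\big),\quad\phi\in L^\infty(X_c).
\]
It is weak-$*$ continuous on bounded sets. Indeed, this is clear when $T$ has finite rank, and the general case follows by approximation in $\cS_3$.

Let $E\subset X_c$, and choose increasing sets $E_s\subset E$ with $\mu(E_s)=s\mu(E)$ for $0\leq s\leq1$. Since $T$ is compact, the operators $TP_{S\cup E_s}$ depend continuously on $s$ in norm. Their spectra lie in $\sigma(T)\cup\{0\}$ because $T$ has increasing spectrum. The Riesz projection at any fixed $\lambda\in\sigma(T)\setminus\{0\}$ therefore varies continuously with $s$, and so has constant rank. Lidskii's theorem gives $p_k(1_E)=p_k(0)$.

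Indicator functions are weak-$*$ dense in $\{\phi\in L^\infty(X_c):0\leq\phi\leq1\}$, so $p_k$ is constant on this set. The set has non-empty interior in the real space $L^\infty(X_c;\mathbb{R})$, and thus $p_k$ is constant on $L^\infty(X_c)$.

Finally, if $(\lambda_j)$ are the non-zero eigenvalues of $T(1_S+\phi)$, repeated according to multiplicity, then near the origin
\[
\sum_{k\geq3}p_k(\phi)\zeta^k=\sum_j\frac{\lambda_j^3\zeta^3}{1-\lambda_j\zeta}.
\]
The right side is meromorphic on $\bC$ with poles exactly at the points $1/\lambda_j$. Hence these points do not depend on $\phi$.
\end{proof}

\begin{theorem}\label{T:qn}
Let $T\in\cS_3$ be indecomposable with increasing spectrum, and assume that $\dim L^2(X)>1$. Then $\mu$ has no atoms and $T\phi$ is quasinilpotent for every $\phi\in L^\infty(X)$.
\end{theorem}
\begin{proof}
By Lemma \ref{L:weights} with $S=\emptyset$, the operator $T\phi$ is quasinilpotent for every $\phi\in L^\infty(X_c)$. It thus suffices to show that there are no atoms. For an atom $x$, let $\tau_x$ be the scalar $T_{\{x\}}$.

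Let $S$ be a finite set of atoms and let $\phi\in L^\infty(X_c)$. For $\lambda\neq0$, \eqref{E:factor} gives
\[
I-\lambda^{-1}T(1_S+\lambda\phi)=(I-T\phi)(I-\lambda^{-1}G(\phi)P_S).
\]
By Lemma \ref{L:weights}, the eigenvalues of the matrix $G(\phi)_S$ lie in the finite set $\sigma(T_S)\cup\{0\}$. Its determinant is continuous in $\phi$, hence constant, and Theorem \ref{T:MMR} yields
\[
\det G(\phi)_S=\det T_S=\prod_{x\in S}\tau_x.
\]
This holds for all finite $S$. If $\psi$ is supported on $S$, expansion in principal minors now gives
\[
\det(I-G(\phi)_S\psi)=\prod_{x\in S}(1-\tau_x\psi(x)).
\]
By \eqref{E:factor}, we conclude that
\begin{equation}\label{E:invertible}
I-T(\phi+\psi)\text{ is invertible}\iff\tau_x\psi(x)\neq1\text{ for every }x\in S.
\end{equation}

Suppose that $x_0$ is an atom, with indicator function $e$. Let $\theta\in\cB$ vanish at $x_0$, and let $\gamma(\theta)$ be the scalar $G(\theta)_{\{x_0\}}$. By \eqref{E:factor}, the operator $I-T(\theta+ce)$ is invertible exactly when $c\gamma(\theta)\neq1$. If $\theta$ vanishes at all but finitely many atoms, then comparison with \eqref{E:invertible} shows that $\gamma(\theta)=\tau_{x_0}$. The same follows for general $\theta$ by truncation, because $T$ is compact. Differentiating in the directions that vanish at $x_0$, we obtain
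\begin{equation}\label{E:atom}
(G(\theta)e)\,(G(\theta)^te)=0\quad\text{almost everywhere on }X\setminus\{x_0\}.
\end{equation}

Every $\theta'\in\cB$ can be written as $\theta+ce$ with $\theta$ as above. By \eqref{E:resolvent}, $G(\theta')e$ is a scalar multiple of $G(\theta)e$, and similarly for the transposes. Hence \eqref{E:atom} holds throughout $\cB$. On the other hand, $X\setminus\{x_0\}$ is non-null, so indecomposability forces $Te\neq0$ and $T^te\neq0$. Lemma \ref{L:support}, applied to $T$ and to $T^t$, now contradicts \eqref{E:atom}.
\end{proof}

Under the assumptions of Theorem \ref{T:qn}, the function $G$ is entire and equal to the sum of its Taylor series. We will need to know that none of its corners is affine.

\begin{lemma}\label{L:nonaffine}
Let $T$ be as in Theorem \ref{T:qn} and let $E\times F$ be a rectangle. Then there are $\phi\in L^\infty(X)$ and $n\geq2$ such that $P_EG_n(\phi)P_F\neq0$.
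\end{lemma}
\begin{proof}
Otherwise the derivative of $P_EG(\phi)P_F$ is constant, that is,
\[
P_EG(\phi)\psi G(\phi)P_F=P_ET\psi TP_F
\]
for all $\phi$ and $\psi$. For $u\in L^2(F)$ and $v\in L^2(E)$ this means that
\begin{equation}\label{E:product}
(G(\phi)u)\,(G(\phi)^tv)=(Tu)\,(T^tv)\quad\text{almost everywhere}.
\end{equation}

Since $T$ is indecomposable and $\dim L^2(X)>1$, neither $T$ nor $T^t$ vanishes on a non-zero standard subspace. Fix $u_0\in L^2(F)$ and $v\in L^2(E)$ such that $f=Tu_0$ and $T^tv$ are non-zero. By Lemma \ref{L:support}, the left side of \eqref{E:product} for $u=u_0$ is non-zero almost everywhere for some $\phi$. As the right side does not depend on $\phi$, the function $f$ and all the functions $G(\phi)^tv$ are non-zero almost everywhere. Comparing \eqref{E:product} for $u$ and for $u_0$ therefore gives
\[
f\,G(\phi)u=(Tu)\,G(\phi)u_0,\quad u\in L^2(F).
\]
Fix $u$ and put $w=Tu/f$. Differentiating at $\phi=0$, we find
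\[
T(w\psi f)=w\,T(\psi f),\quad\psi\in L^\infty(X).
\]
Let $X_k=\{|w|\leq k\}$. The functions $\psi f$ with $\psi\in L^\infty(X_k)$ are dense in $L^2(X_k)$, so $T_{X_k}$ commutes with $w$. By Fuglede's theorem it commutes with the spectral projections of $w$. Letting $k\to\infty$, we see that $L^2(w^{-1}(\Omega))$ is invariant for $T$ for every Borel set $\Omega\subset\bC$. Hence $w$ is constant.

We have shown that $TL^2(F)=\bC f$, so $TP_F=f\otimes b$ for some $b\in L^2(F)$. For each $\psi\in L^\infty(F)$, the operator $T\psi=f\otimes(b\psi)$ is quasinilpotent, whence $\int b\psi f\,d\mu=0$. It follows that $b=0$, contrary to $Tu_0\neq0$.
\end{proof}

\section{Existence of kernels}\label{S:kernel}

Throughout this section, $T\in\cS_3$ is indecomposable with increasing spectrum and $\dim L^2(X)>1$. By Theorem \ref{T:qn} and Lidskii's theorem,
\begin{equation}\label{E:trace}
\tr\big((T\phi)^n\big)=0,\quad\phi\in L^\infty(X),\ n\geq3.
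\end{equation}

We say that a rectangle $E\times F$ is \emph{regular} if $P_ETP_F$ and $P_FTP_E$ are Hilbert--Schmidt, and their kernels are non-zero almost everywhere on $E\times F$ and $F\times E$ respectively. Every rectangle contained in a regular one is regular.

To produce regular rectangles, we view the second derivatives of \eqref{E:trace} as linear equations for $T$ and $T^t$ whose coefficients are Schur multipliers. Some elementary function theory will show that the system is non-degenerate.

\begin{theorem}\label{T:regular}
Every rectangle contains a regular rectangle.
\end{theorem}
\begin{proof}
We start from a rectangle $E\times F$, which we shrink several times without changing notation. By H\"older's inequality, $G_1(\phi)$ is Hilbert--Schmidt and $G_n(\phi)$ is trace class for $n\geq2$. For $n\geq1$, let $g_n(\phi)$ be the kernel of $G_n(\phi)$ and let $\tilde g_n(\phi)(x,y)=g_n(\phi)(y,x)$ be the kernel of its transpose.

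\emph{Step 1: choice of a weight.}
By Lemmas \ref{L:nonaffine} and \ref{L:shrink}, we may assume that $g_{n_0}(\phi_0)\neq0$ almost everywhere on $E\times F$ for some $\phi_0$ and some $n_0\geq2$. Applying the same lemmas to $F\times E$, we may also assume that $\tilde g_{n_1}(\phi_1)\neq0$ almost everywhere on $E\times F$ for some $\phi_1$ and some $n_1\geq2$. Along the line $(1-s)\phi_0+s\phi_1$, the kernels $g_{n_0}$ and $\tilde g_{n_1}$ are polynomials in $s$. By Fubini's theorem, there is a point $\phi$ on this line at which both are non-zero almost everywhere on $E\times F$.

We fix this $\phi$ and omit it from the notation. By Lemma \ref{L:shrink}, we may assume that $g_n,\tilde g_n\in\cM(E,F)$ for all $n\geq2$. Since $T\phi$ is quasinilpotent and
\[
\|g_n\|_2\leq\|(T\phi)^{n-1}\|\,\|g_1\|_2,
\]
the series
\[
k(\lambda)=\sum_{n\geq1}g_n(x,y)\lambda^n,\qquad\tilde k(\lambda)=\sum_{n\geq1}\tilde g_n(x,y)\lambda^n
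\]
define entire functions for almost every $(x,y)\in E\times F$. By our choice of $\phi$, neither of them is affine.

\emph{Step 2: the linear equations.}
Let $\chi\in L^\infty(E)$ and $\psi\in L^\infty(F)$. Differentiating \eqref{E:trace}, with exponent $n+2$, in the directions $\chi$ and $\psi$ gives
\begin{equation}\label{E:second}
\sum_{j=0}^n\tr(\chi G_j\psi G_{n-j})=0,\quad n\geq1.
\end{equation}
Let $U=P_ET|_{L^2(F)}$ and $V=P_ET^t|_{L^2(F)}$. Suppose that $n\geq2$. By \eqref{E:schur}, the term $j=0$ is $(\chi,(\tilde g_n\cdot U)\psi)$. After transposing, the term $j=n$ is seen to be $(\chi,(g_n\cdot V)\psi)$. Each remaining term is the trace of a product of two Hilbert--Schmidt operators. Therefore
\begin{equation}\label{E:system}
\tilde g_n\cdot U+g_n\cdot V\quad\text{has kernel}\quad-h_n,\qquad h_n=\sum_{j=1}^{n-1}g_j\tilde g_{n-j}.
\end{equation}
Here $h_2\in L^1(E\times F)$. For $n\geq3$ we have $h_n\in L^2(E\times F)$, since each summand then has a bounded factor. Put
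\[
\Delta_{n,m}=\tilde g_ng_m-g_n\tilde g_m\in\cM(E,F),\quad n,m\geq2.
\]

\emph{Step 3: a pointwise solution.}
We claim that, after shrinking, there are measurable functions $u,v$ on $E\times F$ such that
\begin{equation}\label{E:pointwise}
\tilde g_nu+g_nv+h_n=0\quad\text{almost everywhere},\quad n\geq2.
\end{equation}
If some $\Delta_{n,m}$ is non-zero, we shrink the rectangle to make it invertible. Applying Cramer's rule to \eqref{E:system} shows that $U$ and $V$ have integrable kernels, and we take these as $u$ and $v$.

If all the $\Delta_{n,m}$ vanish, we shrink the rectangle to make $g_{n_0}$ invertible and we put $r=\tilde g_{n_0}/g_{n_0}$. Then $\tilde g_n=rg_n$ for every $n\geq2$. Setting $W=r\cdot U+V$, we see that $g_n\cdot W$ has kernel $-h_n$ for every $n\geq2$. The case $n=n_0$ shows that $W$ has an integrable kernel $v$, and \eqref{E:pointwise} holds with $u=0$. The claim follows.

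\emph{Step 4: non-degeneracy.}
Fix $(x,y)\in E\times F$ outside a suitable null set. By \eqref{E:pointwise}, the product
\begin{equation}\label{E:affine}
(u+k(\lambda))(v+\tilde k(\lambda))
\end{equation}
is an affine function of $\lambda$. If one factor were a polynomial, the other would be rational and entire, hence a polynomial too. Both would have degree at least two, which is impossible. Thus neither $k$ nor $\tilde k$ is a polynomial.

It follows that the sequences $(g_n(x,y))_{n\geq3}$ and $(\tilde g_n(x,y))_{n\geq3}$ are linearly independent. Indeed, otherwise $\tilde k-ck$ would be a polynomial for some $c\neq0$. By \eqref{E:affine}, $k$ would then satisfy a monic quadratic equation with polynomial coefficients. It would have polynomial growth, and so be a polynomial.

Consequently, some $\Delta_{n,m}$ with $n,m\geq3$ is non-zero, and we shrink the rectangle to make it invertible. Since $h_n$ and $h_m$ are square integrable, Cramer's rule now shows that $U$ and $V$ have square integrable kernels. From here on, $u$ and $v$ denote these kernels. They satisfy \eqref{E:pointwise} by \eqref{E:system}. As $U$ and $V$ are Hilbert--Schmidt, the case $n=1$ of \eqref{E:second} also gives $\tilde g_1u+g_1v=0$. Hence, almost everywhere on $E\times F$,
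\[
(u+k(\lambda))(v+\tilde k(\lambda))=uv,\quad\lambda\in\bC.
\]
Neither factor on the left vanishes identically, so $uv\neq0$ almost everywhere. Since $V$ is the transpose of $P_FT|_{L^2(E)}$, the rectangle $E\times F$ is regular.
\end{proof}

\section{The obstruction to standard triangularization}\label{S:main}

Theorem \ref{T:regular} provides no kernel for a compression $T_D$. Nevertheless, by testing \eqref{E:trace} against two auxiliary sets we obtain identities which are linear in $T_D$, and these suffice to identify it.

\begin{theorem}\label{T:local}
Let $T\in\cS_3$ be indecomposable with increasing spectrum, and assume that $\dim L^2(X)>1$. Then every non-null set contains a non-null set $D$ such that $T_D$ is a Cauchy operator.
\end{theorem}
\begin{proof}
Three applications of Theorem \ref{T:regular} produce a subset $D$ of the given set, together with sets $E$ and $F$, such that $D\times E$, $D\times F$ and $E\times F$ are regular. Write $t$ for the kernel of $T$ on these rectangles and on their reflections, and put $A=T_D$. For $(\xi,\eta)\in E\times F$, define functions on $D$ and scalars by
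\begin{gather*}
a=t(\cdot,\eta),\quad b=t(\eta,\cdot),\quad a'=t(\cdot,\xi),\quad b'=t(\xi,\cdot),\\
c=t(\xi,\eta),\quad c'=t(\eta,\xi).
\end{gather*}
For almost every $(\xi,\eta)$, the four functions lie in $L^2(D)$ and are non-zero almost everywhere, and $cc'\neq0$.

Polarizing \eqref{E:trace} and using cyclicity of the trace, we have
\begin{equation}\label{E:cycles}
\sum_\pi\tr\big(\beta T\phi_{\pi(1)}T\cdots\phi_{\pi(n)}T\big)=0,\quad n\geq2,
\end{equation}
for all bounded functions $\beta,\phi_1,\ldots,\phi_n$, where $\pi$ runs over the permutations of $\{1,\ldots,n\}$. Let $\chi,\psi\in L^\infty(D)$, $\alpha\in L^\infty(E)$ and $\beta\in L^\infty(F)$. We apply \eqref{E:cycles} to the tuples $(\chi,\psi)$, $(\chi,\alpha)$ and $(\chi,\psi,\alpha)$. Each corner of $T$ that occurs is either $A$ or a Hilbert--Schmidt operator with kernel $t$. Thus each trace is an absolutely convergent integral over $F$ or $E\times F$. For instance,
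\[
\tr(\beta T\chi T\psi T\alpha T)=\int_F\int_E\alpha(\xi)\beta(\eta)\,c\,(b\chi,Aa'\psi)\,d\mu(\xi)\,d\mu(\eta).
\]
Since $\alpha$ and $\beta$ are arbitrary, for almost every $(\xi,\eta)$ we obtain
\begin{equation}\label{E:one}
(b\chi,Aa\psi)+(b\psi,Aa\chi)=0,
\end{equation}
\begin{equation}\label{E:two}
c\,(b\chi,a')+c'\,(b'\chi,a)=0,
\end{equation}
and
\begin{equation}\label{E:three}
\begin{split}
c\,(b\chi,Aa'\psi)&+c\,(b\psi,Aa'\chi)+c'\,(b'\chi,Aa\psi)+c'\,(b'\psi,Aa\chi)\\
&+(b\chi,a')(b'\psi,a)+(b\psi,a')(b'\chi,a)=0.
\end{split}
\end{equation}

By separability, there is a countable family in $L^\infty(D)$ such that every element of $L^\infty(D)$ is the almost everywhere limit of a bounded sequence from the family. The three identities are stable under such limits. We may therefore fix one pair $(\xi,\eta)$ for which they hold for all $\chi$ and $\psi$. Replacing $D$ by a non-null subset and $A$ by the corresponding compression, we may further assume that $a,b,a',b'$ are invertible in $L^\infty(D)$.

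Put $w=a'/a$ and $B=bAa$. Equations \eqref{E:one} and \eqref{E:two} say that
\[
B^t=-B,\qquad c'b'=-cwb.
\]
Using these relations, the first and fourth terms of \eqref{E:three} are each equal to $c\,(\chi,Bw\psi)$. The second and third are each equal to $-c\,(\chi,wB\psi)$. The last two are each equal to $-(c/c')(\chi,wab)(\psi,wab)$. Hence
\[
c'(Bw-wB)=(wab)\otimes(wab).
\]
Multiplying on the left by $(wb)^{-1}$ and on the right by $(wa)^{-1}$, we arrive at
\[
zA-Az=a\otimes b,\qquad z=c'/w.
\]
Thus $A$ is a Cauchy operator.
\end{proof}

The next result is Theorem \ref{T:main2}. In its proof we use the standard fact that a chain of closed subspaces is maximal if and only if it contains the two trivial subspaces, is closed under intersections and closed spans, and has only one-dimensional gaps.

\begin{theorem}\label{T:structure}
Let $T\in\cS_3$ have increasing spectrum. Then the following statements are equivalent.
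\begin{enumerate}
\item[\rm(i)] The operator $T$ has a standard triangularization.
\item[\rm(ii)] There is no non-null set $D$ such that $T_D$ is a Cauchy operator.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii) Suppose that $T_D$ is a Cauchy operator. If $L^2(E)$ belongs to the triangularizing chain, then $L^2(E\cap D)$ is invariant for $T_D$. By Theorem \ref{T:cauchy}, either $E\cap D$ is null or $D\subset E$. The closed span of the members of the first kind and the intersection of the members of the second kind are then consecutive in the chain, and the gap between them contains $L^2(D)$. This space is infinite-dimensional since $D$ has no atoms, contrary to maximality.

(ii) $\Rightarrow$ (i) By Zorn's lemma there is a chain which is maximal among chains of invariant standard subspaces. It contains the trivial subspaces. It is closed under intersections and closed spans, as these operations preserve invariant standard subspaces. Let $L^2(E)\subsetneq L^2(F)$ be consecutive members, and put $D=F\setminus E$. If $L^2(D')$ is invariant for $T_D$, then $L^2(E\cup D')$ is invariant for $T$. Hence $T_D$ is indecomposable. It also belongs to $\cS_3$ and has increasing spectrum. By (ii) and Theorem \ref{T:local}, we must have $\dim L^2(D)=1$. The chain is therefore maximal as a chain of closed subspaces.
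\end{proof}

We finish with a slightly stronger form of Theorem \ref{T:main3}.

\begin{corollary}\label{C:threshold}
Let $T\in\cS_3$ have increasing spectrum, and assume that
\[
\liminf_{n\to\infty}\frac1{\sqrt n}\sum_{j=1}^ns_j(T)=0.
\]
Then $T$ has a standard triangularization. In particular, the conclusion holds for every compact operator with increasing spectrum such that $s_n(T)=o(n^{-1/2})$, and thus for every Hilbert--Schmidt operator with increasing spectrum.
\end{corollary}
\begin{proof}
Since $s_j(T_D)\leq s_j(T)$ for every $D$ and $j$, part (3) of Theorem \ref{T:cauchy} shows that no compression $T_D$ is a Cauchy operator. Theorem \ref{T:structure} gives the first statement. If $s_n(T)=o(n^{-1/2})$, then $T\in\cS_3$ and $\sum_{j\leq n}s_j(T)=o(\sqrt n)$. Finally, every decreasing square summable sequence is $o(n^{-1/2})$.
\end{proof}

Membership in $\cS_3$ was needed for the trace identities \eqref{E:trace} of orders three and four. We do not know whether Theorem \ref{T:structure} extends to all compact operators.

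\end{document}
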